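\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sn}[1]{\|#1\|_{\infty}}
\newcommand{\tn}[1]{\|#1\|_{[0,t]}}

\begin{document}

\title{Optimal order discretization of Backward SDEs\\ with an arbitrarily degenerate forward diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crisan and Manolarakis discretized a BSDE to second order when the terminal condition is Lipschitz and the forward diffusion is elliptic. Later results of higher order assume a smooth solution. We prove that an explicit, derivative free scheme attains every order for Lipschitz terminal conditions, with no ellipticity, H\"ormander or UFG condition on the vector fields. More generally, for a driver of class $C^{p,2p}$ and a $\theta$-H\"older terminal condition, it attains in the uniform norm every order $\kappa$ with $\kappa\le p$ and $\kappa<(2-\theta)/(1-\theta)$. Neither threshold can be raised, and without H\"older continuity there is no uniform algebraic rate. The proof rests on derivative bounds of Kusuoka--Stroock type that hold for arbitrary smooth vector fields. These also remove the UFG condition from the error estimate for cubature on Wiener space.
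\end{abstract}

\section{Introduction}

We study the time discretization of the decoupled forward-backward system
\begin{equation}\label{BSDE}
\begin{split}
X_t&=x_0+\int_0^tV_0(X_s)\,ds+\sum_{j=1}^d\int_0^tV_j(X_s)\circ dW^j_s,\\
Y_t&=\Phi(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s ,
\end{split}
\end{equation}
where $W$ is a Brownian motion in $\R^d$, the $V_j$ are vector fields on $\R^q$, and $Y$ is real valued. Let $(X^{t,x},Y^{t,x},Z^{t,x})$ be the solution started from $x$ at time $t$. By the work of Pardoux and Peng \cite{PP}, the function $u(t,x)=Y^{t,x}_t$ is a viscosity solution of
\begin{equation}\label{PDE}
\partial_tu+V_0u+\frac12\sum_{j=1}^dV_j^2u+f(t,x,u,V_1u,\dots,V_du)=0,\qquad u(T,\cdot)=\Phi,
\end{equation}
and $Y_t=u(t,X_t)$. The accuracy of a discretization of \eqref{BSDE} is governed by the derivatives of $u$.

The Euler scheme of Bouchard and Touzi \cite{BT} and Zhang \cite{Zh} has order $1/2$ for Lipschitz data, and order one for smooth data \cite{GL}. On graded partitions the order $1/2$ survives for irregular terminal conditions \cite{GM}. Crisan and Manolarakis \cite[Theorem 3.3 and Corollary 3.4]{CM} reached order two for a Lipschitz terminal condition, a smooth driver and an elliptic diffusion, and in \cite{CM2} they combined their scheme with cubature.

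Higher orders have since been obtained by Runge--Kutta methods (Chassagneux and Crisan \cite{CC}; Fang, Qiu and Zhao \cite{FQZ}) and by multistep methods \cite{ZZJ,Ch,ZFZ,HJX}. In particular, Chassagneux \cite{Ch} reaches every order for a general diffusion. These analyses require $u$ to be smooth up to time $T$, which excludes the usual option payoffs.

For a Lipschitz terminal condition one has to rely on the smoothing effect of the diffusion. The most general hypothesis we know to have been used for this purpose is the UFG condition of Kusuoka and Stroock \cite{KS,Ku03}, which asks that the Lie brackets of the $V_j$ span a finitely generated module. Crisan and Delarue \cite{CD} proved sharp derivative bounds for \eqref{PDE} under this condition. Even for $f=0$, it is assumed in the high order estimates for Lipschitz functions of Kusuoka \cite{Ku04}, Lyons and Victoir \cite{LV}, and Cass and Litterer \cite{CL}.

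In this paper we remove every structural condition on the vector fields, and we determine the best possible order. Suppose that $f$ has $p$ bounded derivatives in time and $2p$ in the other variables, and that $\Phi$ is $\theta$-H\"older, $0<\theta\le1$. Our main result, Theorem \ref{main}, states that an explicit scheme on a graded partition with steps $\delta_1,\dots,\delta_n$ satisfies
\begin{equation}\label{intro}
\max_{0\le i<n}\Big(|Y_{t_i}-Y^\pi_i|+\sqrt{\delta_{i+1}}\,|Z_{t_i}-Z_i^\pi|\Big)\le\frac{C}{n^{\kappa}}\quad\text{a.s.},
\qquad\text{if }\ \kappa\le p\ \text{ and }\ \kappa<\frac{2-\theta}{1-\theta}.
\end{equation}
The left side is the error of \cite[Theorem 3.3]{CM}. For Lipschitz $\Phi$ the last restriction is void and the order is $p$. The same order then holds when all conditional expectations are computed by cubature, given one more degree of smoothness of $f$ (Corollary \ref{cub}). Order two holds for every H\"older $\Phi$.

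Section \ref{lower} contains matching lower bounds. No method that evaluates the driver at $n$ times exceeds the order $p$. No scheme that computes $Z$ by conditional expectations with Gaussian weights exceeds $(2-\theta)/(1-\theta)$ in the norm \eqref{intro}, whatever the partition, even when $X=W$. If $\Phi$ is not H\"older continuous, no algebraic rate holds uniformly over bounded sets of smooth vector fields. We do not decide whether the endpoint $\kappa=(2-\theta)/(1-\theta)$ is attained.

The scheme is assembled from known parts: the Adams--Bashforth rule for $Y$, as in \cite{Ch}, and numerical differentiation for $Z$, as in \cite{ZZJ,ZFZ}. The new material is the analysis, which starts from the following observation. Once a noise of size $\eps$ is added, \emph{every} system of vector fields satisfies the UFG condition uniformly at scales below $\eps^{1/m}$, and $m$ is at our disposal. A derivative along the vector fields then costs only a small power of $\eps$, whereas the noise changes the expectation of a H\"older function by $O(\eps^\theta)$. Interpolation between these two facts allows us to remove the noise.

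\section{Preliminaries}

For $0<\theta\le 1$ put $[\phi]_\theta=\sup_{0<|x-x'|\le1}|\phi(x)-\phi(x')|/|x-x'|^\theta$. Let $p\ge1$ be an integer. Our assumptions are as follows.
\begin{description}
\item[(A)] The vector fields $V_0,\dots,V_d$ belong to $C_b^\infty$, that is, they are bounded together with all their derivatives.
\item[(B$_p$)] The derivatives $\partial_t^a\partial^{\,b}_{(x,y,z)}f$ with $1\le 2a+|b|\le2p$ are continuous and bounded by $K$, and $|f(t,x,0,0)|\le K$.
\item[(C$_\theta$)] $[\Phi]_\theta\le K$, and at least one of the functions $\Phi(x)$ and $f(t,x,y,0)$ is bounded by $K$.
\end{description}
Thus an unbounded Lipschitz $\Phi$ is allowed when the driver is bounded, as in \cite{CM}. By a linear change of time we take $T=1$. Constants $C,c>0$ may depend on $d,q,p,\theta,K$, on the fixed exponents and multi-indices in a statement, and on a sequence of bounds for the $V_j$ and their derivatives. They depend on the data in no other way.

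\begin{rem}
Since no non-degeneracy is assumed, vector fields that depend smoothly on time are covered by making time a coordinate of $X$.
\end{rem}

As in \cite{CM}, the weight $\norm\alpha$ of a multi-index $\alpha=(\alpha_1,\dots,\alpha_l)$ with entries in $\{0,\dots,d\}$ is its length $|\alpha|=l$ plus the number of its zero entries. We put
\[
L^0=\partial_t+V_0,\qquad L^j=V_j\quad(j\ge1),\qquad L^\alpha=L^{\alpha_1}\cdots L^{\alpha_l},\qquad \Lc=L^0+\frac12\sum_{j=1}^d(L^j)^2 .
\]
We write $Lu=(L^1u,\dots,L^du)$ and $\bar f(t,x)=f(t,x,u,Lu)$, so that \eqref{PDE} reads $\Lc u=-\bar f$. The semigroup of $X$ is $P_\sigma$, and $\tn g$ is the supremum of $|g|$ over $[0,t]\times\R^q$.

Let $V_{[(j)]}=V_j$ and $V_{[\alpha*(j)]}=[V_{[\alpha]},V_j]$, where $*$ is concatenation. A \emph{bracket} is a field $V_{[\alpha]}$ with $\alpha\ne\emptyset,(0)$, and its weight is $\norm\alpha$. It is a linear combination of operators $L^{\alpha'}$ of the same weight. The weight of a product is the sum of the weights of its factors.

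Standard BSDE estimates \cite{EPQ} give
\begin{equation}\label{holder}
[u(t,\cdot)]_\theta\le C,\qquad \E|u(s,X_s^{t,x})-u(t,x)|^2\le C(s-t)^\theta,\qquad |f(t,x,u(t,x),0)|\le C .
\end{equation}
Indeed, the first bound follows from the $L^2$ stability of \eqref{BSDE} in $x$. The third is either assumed or follows from the boundedness of $u$. For the second, the a priori estimate for $Y^{t,x}$, or for $Y^{t,x}-\Phi(x)$, shows that the driver along the solution is bounded in $L^2(ds\times d\mathbb P)$. Hence $|u(t,x)-\E u(s,X_s^{t,x})|\le C\sqrt{s-t}$, while the variance of $u(s,X_s^{t,x})$ is at most $C(s-t)^\theta$ by the first bound.

Call the data \emph{regular} if, in addition, the diffusion is uniformly elliptic, $\Phi\in C_b^\infty$ and $\nabla f\in C_b^\infty$. Then $u\in C_b^\infty([0,1]\times\R^q)$ by classical parabolic theory \cite[Chapters IV and V]{LSU}, and $Z_t=Lu(t,X_t)$. We approximate general data by regular ones by adding the vector fields
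\begin{equation}\label{noise}
V_{d+i}=\eps\,\partial_{x_i},\qquad i=1,\dots,q,\quad 0<\eps\le 1,
\end{equation}
driven by new Brownian motions, truncating $\Phi$ at $\pm1/\eps$, and mollifying $\Phi$ and $f$. The assumptions hold uniformly in $\eps$. By stability and \eqref{holder}, the corresponding solutions $u^\eps$ converge to $u$ locally uniformly.

\subsection{The diffusion semigroup without the UFG condition}

Vector fields in $C_b^\infty$ satisfy the UFG condition if, for some $m$, every bracket is a linear combination, with coefficients in $C_b^\infty$, of brackets of weight at most $m$. We use the following integration by parts formula.

\begin{thm}[Kusuoka and Stroock \cite{KS}, Kusuoka \cite{Ku03}; see also \cite{CMN}]\label{KS}
Assume the UFG condition, and let $A$ and $B$ be products of brackets, possibly empty. There are random variables $H(x)$ with $\sup_x\E H(x)^2<\infty$ such that $AP_1B\phi(x)=\E[H(x)\phi(X_1^{0,x})]$ for all $\phi\in C_b^\infty$. In particular, for some constant $C'$ depending on the system,
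\begin{equation}\label{KSeq}
|AP_1B\phi|\le C'(P_1\phi^2)^{1/2}.
\end{equation}
\end{thm}

From now on the vector fields satisfy only (A). Let $P^\eps$ be the semigroup of the system enlarged by \eqref{noise}. For $\phi\in C_b^\infty$ and a fixed $s$, put $h^\eps(t,\cdot)=P^\eps_{s-t}\phi$ and $h(t,\cdot)=P_{s-t}\phi$ for all real $t\le s$.

\begin{lemma}\label{scale}
Let $m\ge2$, $r>0$, $r^m\le\eps\le1$ and $\sigma\ge r^2$. Then, with $C$ independent of $r,\eps,\sigma$ and $\phi$,
\[
|L^\alpha h^\eps(s-\sigma,\cdot)|\le Cr^{-\norm\alpha}(P^\eps_\sigma\phi^2)^{1/2},\qquad
\sn{P_\sigma^\eps V_j^l\phi}\le Cr^{-l}\sn\phi\quad(1\le j\le d).
\]
\end{lemma}

\begin{proof}
Put $U_0=r^2V_0$ and $U_j=rV_j$ for $1\le j\le d+q$. The semigroup of this system at time one is $P^\eps_{r^2}$. If $\norm\alpha>m$, then
\begin{equation}\label{ufg}
U_{[\alpha]}=r^{\norm\alpha}V_{[\alpha]}=\sum_{i=1}^q\frac{r^{\norm\alpha-1}}{\eps}\,V^i_{[\alpha]}\,U_{d+i},
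\end{equation}
where $V^i_{[\alpha]}$ is the $i$-th component. The coefficients are bounded in $C_b^\infty$, uniformly in $r$ and $\eps$. So $U$ satisfies the UFG condition.

We claim that the constant in \eqref{KSeq} is uniform over all such systems $U$ arising from vector fields with given bounds. Uniform estimates of this kind are the subject of \cite{Ku12}; here a direct argument is available. Take any sequence $U^{(k)}$ of such systems, and $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$. On $\R^{q+1}$ define $\tilde U_j(x,a)=\sum_k\chi(a-k)U_j^{(k)}(x)$, with zero component in the direction $a$. Then $\tilde U_{[\alpha]}=\sum_k\chi(a-k)^{|\alpha|}U^{(k)}_{[\alpha]}$. By \eqref{ufg}, the single system $\tilde U$ satisfies the UFG condition. Restricting \eqref{KSeq} for $\tilde U$ to $a=k$ gives one constant for all $k$, which proves the claim.

Now apply \eqref{KSeq} for $U$, together with the semigroup property and Jensen's inequality. This gives the second estimate. It also gives $|AP^\eps_\sigma\phi|\le Cr^{-l}(P^\eps_\sigma\phi^2)^{1/2}$ for every product $A$ of brackets of $V_0,\dots,V_{d+q}$ of weight $l$. Finally,
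\[
L^0Ah^\eps=[V_0,A]h^\eps-\frac12\sum_{j=1}^{d+q}AV_j^2h^\eps .
\]
By induction, $L^\alpha h^\eps$ is therefore a linear combination of terms $Ah^\eps$ with $A$ of weight $\norm\alpha$.
\end{proof}

To remove the noise we use the Landau--Kolmogorov inequality. On an interval of length at least $1/2$ it reads
\begin{equation}\label{LK}
\sn{F^{(l)}}\le C\big(\lambda^{-l}\sn F+\lambda^{M-l}\sn{F^{(M)}}\big),\qquad 0<l<M,\quad 0<\lambda\le1 .
\end{equation}

\begin{lemma}\label{interp}
Let $g$ be smooth on $I\times\R^q$, where $I$ is an interval of length at least $1/2$. Let $r,\mu\in(0,1]$ and $D\ge0$. Suppose that $\sn g\le D\mu$ and $\sn{L^\alpha g}\le C_\alpha Dr^{-\norm\alpha}$ for all $\alpha\ne\emptyset$. Then for each $\nu\in(0,1)$ we have $\sn{L^\alpha g}\le C'_\alpha D\mu^\nu r^{-\norm\alpha}$, where the $C'_\alpha$ depend only on $\nu$ and the family $(C_\alpha)$.
\end{lemma}

\begin{proof}
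Suppose that the bound holds for $\alpha$ with an exponent $e$ in place of $\nu$. Apply \eqref{LK} to $L^\alpha g$ along the integral curves of $L^j$, with $l=1$ and $\lambda=\mu^{e/M}r^{\norm{(j)}}$. This gives the bound for $(j)*\alpha$ with exponent $e(1-1/M)$. Start from $e=1$ and take $M$ large.
\end{proof}

\begin{prop}\label{linear}
Assume (A). For every $\theta\in(0,1]$, $M\ge1$ and $\alpha$ there is a constant $C$ such that, for $\phi\in C_b^\infty$ and $0<\sigma\le1$,
\begin{align}
|L^\alpha h(s-\sigma,\cdot)|&\le C\sigma^{-\norm\alpha/2}(P_\sigma\phi^2)^{1/2}+C\sigma^M[\phi]_\theta,\label{lin1}\\
\sn{P_\sigma V_j^2\phi}&\le C\sigma^{-1}\sn\phi+C\sigma^M[\phi]_\theta,\qquad 1\le j\le d.\label{lin2}
\end{align}
\end{prop}

\begin{proof}
Let $r_k=2^{-k}\sqrt\sigma$ and $\eps_k=r_k^m$, with $m$ to be chosen large. On a time interval of length two, the noise \eqref{noise} moves $X$ by $O(\eps)$ in $L^2$. Hence, for $v\le2$,
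\[
\sn{P_v^\eps\phi-P_v\phi}\le C\eps^\theta[\phi]_\theta,\qquad (P^\eps_v\phi^2)^{1/2}\le(P_v\phi^2)^{1/2}+C\eps^\theta[\phi]_\theta .
\]
For large $m$, Lemma \ref{scale} thus bounds $L^\alpha h^{\eps_0}(s-\sigma,\cdot)$ and $P^{\eps_0}_\sigma V_j^2\phi$ by the right sides of \eqref{lin1} and \eqref{lin2}. It remains to sum the increments in $k$.

Consider $g_k=h^{\eps_{k+1}}-h^{\eps_k}$ on $[s-\sigma-1,s-\sigma]\times\R^q$. We have $|g_k|\le Cr_k^{m\theta}[\phi]_\theta$. Lemma \ref{scale} with $r=r_{k+1}$, applied at $x$ to $\phi-\phi(x)$, gives $|L^{\alpha'}g_k|\le Cr_k^{-\norm{\alpha'}}[\phi]_\theta$ for all $\alpha'\ne\emptyset$. By Lemma \ref{interp},
\[
|L^\alpha g_k|\le Cr_k^{m\theta/2-\norm\alpha}[\phi]_\theta\le Cr_k^{2M}[\phi]_\theta
\]
if $m$ is large. So the series $h=h^{\eps_0}+\sum_kg_k$ converges uniformly both before and after $L^\alpha$ is applied, and \eqref{lin1} follows.

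For \eqref{lin2}, let $e^{aV_j}$ be the flow of $V_j$ and put $F(a)=(P_\sigma^{\eps_{k+1}}-P_\sigma^{\eps_k})(\phi\circ e^{aV_j})(x)$, $0\le a\le1$. Then $|F|\le Cr_k^{m\theta}[\phi]_\theta$, and $|F'''|\le Cr_k^{-3}\sn\phi$ by Lemma \ref{scale}. Inequality \eqref{LK} with $\lambda=r_k^4$ yields
\[
|(P_\sigma^{\eps_{k+1}}-P_\sigma^{\eps_k})V_j^2\phi(x)|=|F''(0)|\le Cr_k^{m\theta-8}[\phi]_\theta+Cr_k\sn\phi ,
\]
and we sum over $k$.
\end{proof}

\subsection{Derivative bounds for the backward PDE}

We pass to the nonlinear equation through a Littlewood--Paley decomposition built from the space-time semigroup.

\begin{lemma}\label{LP}
Let the data be regular and satisfy (A), (B$_p$) and (C$_\theta$). Let $t<1$, $t'=(1+t)/2$ and $0<r_0\le\sqrt{(1-t)/8}$. On $[0,t]\times\R^q$ we can write $u=u_*+\sum_ru_r$, the sum being over $r=r_0,r_0/2,r_0/4,\dots$, where $[u_*(v,\cdot)]_\theta\le C$ and
\begin{align}
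\tn{L^\alpha u_*}&\le Cr_0^{\theta-\norm\alpha}&&\text{for all }\alpha\ne\emptyset,\label{low}\\
\tn{L^\alpha u_r}&\le Cr^{2a+2-\norm\alpha}\big(1+\norm{\Lc^a\bar f}_{[0,t']}\big)&&\text{for all $\alpha$ and }a=0,\dots,p.\label{high}
\end{align}
In particular, $L^\alpha$ may be applied term by term when $\norm\alpha\le2p+1$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_c^\infty(1,2)$ with integral one and with vanishing moments of orders $1,\dots,p$. Put
\[
S_rg(v,\cdot)=\int r^{-2}\varphi\Big(\frac{s-v}{r^2}\Big)P_{s-v}\,g(s,\cdot)\,ds .
\]
These operators commute and preserve constants. They are bounded for the seminorm $\sup_s[g(s,\cdot)]_\theta$, because $X^{v,x}_s$ is Lipschitz in $x$ with values in $L^2$. Leibniz' rule and \eqref{lin1} give
\begin{equation}\label{S}
|L^\alpha S_rg(v,x)|\le C\sup_{v\le s\le v+2r^2}\Big\{r^{-\norm\alpha}\big(\E\, g(s,X_s^{v,x})^2\big)^{1/2}+r^{2p+2}[g(s,\cdot)]_\theta\Big\}.
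\end{equation}
Define
\[
u_*=S_{r_0}^2u,\qquad u_r=(S_{r/2}^2-S_r^2)u=(S_{r/2}+S_r)(S_{r/2}-S_r)u .
\]
To obtain \eqref{low} at $(v,x)$, apply \eqref{S} to $g=S_{r_0}u-u(v,x)$, and use Jensen's inequality and \eqref{holder}.

The $k$-th derivative of $s\mapsto \E u(s,X_s^{v,x})$ is $\E\Lc^ku(s,X_s^{v,x})$. Taylor's formula and the moment conditions therefore give $|S_ru-u|\le Cr^{2a+2}\norm{\Lc^a\bar f}_{[0,t']}$ up to time $t+2r_0^2$. Now \eqref{high} follows from \eqref{S} with $g=(S_{r/2}-S_r)u$.
\end{proof}

To a time $t<1$ we attach the three quantities
\begin{equation}\label{scales}
\tau=1-t,\qquad R=\tau^{(\theta-1)/2}\ge1,\qquad \rho=\sqrt\tau/R=\tau^{1-\theta/2}\in[\tau,\sqrt\tau\,].
\end{equation}
Here $R$ is the size of $Z$, and $\rho$ is the distance over which $Z$ changes by one unit. In the Lipschitz case $R=1$ and $\rho=\sqrt\tau$.

\begin{thm}\label{der}
Assume (A), (B$_p$) and (C$_\theta$). Then $Lu$ is continuous on $[0,1)\times\R^q$, and $Lu(t,X_t)$ is a version of $Z$. With derivatives taken in the sense of distributions, $\tn{\bar f}\le CR$ and
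\begin{align}
\tn{L^\alpha u}&\le C\big(\tau^{(\theta-\norm\alpha)/2}+\rho^{2-\norm\alpha}\big),&&1\le\norm\alpha\le2p+1,\label{deru}\\
\tn{L^\alpha\bar f}&\le C\rho^{-\norm\alpha},&&1\le\norm\alpha\le2p.\label{derf}
\end{align}
\end{thm}

For $\theta=1$ the right side of \eqref{deru} is of order $\tau^{(1-\norm\alpha)/2}$. This is the rate used in \cite{CM} under ellipticity and proved in \cite{CD} under the UFG condition. That the driver can worsen the higher derivatives when $\Phi$ is not Lipschitz was observed in \cite{CD}.

\begin{proof}
In the first three steps the data are regular. Put $N_l=N_l(t)=\max_{\norm\alpha=l}\tn{L^\alpha u}$ and $\Theta=(t,x,u,Lu)$.

We record the form of the chain rule. Let each of $D_1,\dots,D_k$ be $L^0$ or a bracket, with total weight at most $2p$. Then $D_1\cdots D_k\bar f$ is a sum of terms
\begin{equation}\label{chain}
(\partial f)(\Theta)\prod_i\Lambda_i\Theta^{c_i}.
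\end{equation}
Here $\partial f$ is a partial derivative of $f$, the $\Theta^{c_i}$ are components of $\Theta$, and the $\Lambda_i$ are the ordered products of the $D$'s over the blocks of a partition of $\{1,\dots,k\}$. Since $\Lambda t=0$ unless $\Lambda=L^0$, only the derivatives bounded in (B$_p$) occur. If $\Lambda$ has weight $l$, then $\tn{\Lambda\Theta}\le C(1+N_l+N_{l+1})$.

\emph{Step 1: first derivatives.} The number $M=\sup_{t<1}N_1/R$ is finite, and $|\bar f|\le C(1+|Lu|)$ by \eqref{holder}. Apply Lemma \ref{LP} with $a=0$ and $r_0=\mu\sqrt\tau$. This gives $M\le C\mu^{\theta-1}+C\mu(1+M)$. For a small $\mu$ we obtain $N_1+\tn{\bar f}\le CR$. In the rest of the proof $r_0^2=\tau/8$.

\emph{Step 2: proof of \eqref{derf}.} Since $\Lc^p\bar f$ is bounded, there is a largest $\lambda\in(0,1]$ such that
\[
\tn{\Lc^p\bar f}\le(\lambda\rho)^{-2p}\qquad\text{for all }t<1 .
\]
We bound $\lambda$ from below; the constants in this step do not depend on it. Put $b=\lambda\rho$. For $2\le l\le2p+1$, Lemma \ref{LP} with $a=0$ and $a=p$ gives
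\[
N_l\le C\tau^{(\theta-l)/2}+CR\sum_rr^{2-l}\min\{1,(r/b)^{2p}\}\le C\rho^{1-l}+CR\,b^{2-l}\big(\sqrt\tau/b\big)^{1/2}.
\]
The last factor bounds, up to a constant, the number of dyadic scales between $b$ and $\sqrt\tau$. Now $Rb(\sqrt\tau/b)^{1/2}=\sqrt{\lambda\tau R}\le\sqrt\lambda$, and $\rho^{1-l}\le\lambda b^{1-l}$. Thus $N_l\le C\sqrt\lambda\,b^{1-l}$. Also $1+N_1\le C/\rho=C\lambda/b$.

It follows that $\tn{\Lambda\Theta}\le C\sqrt\lambda\,b^{-l}$ whenever $\Lambda$ has weight $l\in[1,2p]$. By \eqref{chain},
\[
\tn{L^\alpha\bar f}\le C\sqrt\lambda\,(\lambda\rho)^{-\norm\alpha},\qquad1\le\norm\alpha\le2p .
\]
In particular $\tn{\Lc^p\bar f}\le C\sqrt\lambda\,(\lambda\rho)^{-2p}$ for all $t$. By maximality, either $\lambda=1$ or $C\sqrt\lambda\ge1$. This proves \eqref{derf}.

\emph{Step 3: proof of \eqref{deru}.} By Step 2 and \eqref{high} with $a=1$ and $a=p$,
\begin{equation}\label{piece}
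\tn{L^\alpha u_r}\le Cr^{-\norm\alpha}\rho^2\min\{(r/\rho)^4,(r/\rho)^{2p+2}\}\qquad\text{for all }\alpha .
\end{equation}
Let $l=\norm\alpha\le 2p+1$. For $l\ge5$ the sum of the right side over $r$ is at most $C\rho^{2-l}$. For $l\le4$ it is at most $C\tau^{(4-l)/2}\rho^{-2}(1+\log R)=C\tau^{\theta-l/2}(1+\log R)\le C\tau^{(\theta-l)/2}$. Together with \eqref{low} this gives \eqref{deru}.

\emph{Step 4: general data.} The bounds hold for $u^\eps$, uniformly in $\eps$. Hence on $[0,t]\times\R^q$ the difference quotient of $u^\eps$ with step $\mu$ along $V_j$ is within $O(\mu)$ of $L^ju^\eps$, uniformly in $\eps$. So $Lu^\eps$ converges locally uniformly on $[0,1)\times\R^q$, and its limit is $Lu$. Therefore $\bar f^\eps\to\bar f$ locally uniformly, and the bounds pass to the limit. Finally $Lu^\eps(t,X^\eps_t)\to Z_t$ in $L^2(dt\times d\mathbb P)$ by stability, which identifies $Z$.
\end{proof}

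We always use this version of $Z$. For $\theta<1$, the largest terms in $\Lc^a\bar f$ oscillate, and taking an expectation gains a factor of up to $R^2$. The next lemma expresses this. It is what produces the sharp threshold in \eqref{intro}.

\begin{lemma}\label{avg}
In Theorem \ref{der} let the data be regular. For $2\le a\le p$ and $\sigma\ge0$,
\[
\sn{P_\sigma[\Lc^a\bar f(t,\cdot)]}\le C\rho^{2-2a}\Big(\frac1\tau+\frac1{\sigma+\rho^2}\Big).
\]
\end{lemma}

\begin{proof}
For $\sigma\le\rho^2$ this follows from \eqref{derf}, so let $\sigma>\rho^2$. With $B_j=[L^0,L^j]$ we have $\Lc^a\bar f=\frac12\sum_jV_j^2G+H$, where
\[
G=(\Lc+L^0)\Lc^{a-2}\bar f,\qquad H=\Big((L^0)^2+\frac12\sum_{j=1}^d(B_jL^j+L^jB_j)\Big)\Lc^{a-2}\bar f .
\]
Since $\rho\le R^{-2}$, estimate \eqref{deru} shows that a factor of weight $l$ in \eqref{chain} satisfies
\[
|\Lambda\Theta|\le C\rho^{-l}(R^{1-l}+\rho)\le C\rho^{-l}R^{-\min(l-1,2)} .
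\]
Expand $H$ by \eqref{chain}, treating $B_j$ as a single field of weight three. Each term has one factor of weight at least three, or two factors of weight at least two. Hence $|H|\le C\rho^{-2a}R^{-2}=C\rho^{2-2a}/\tau$.

Next, $|G|\le C\rho^{2-2a}$ by \eqref{derf}. We claim that $[G(t,\cdot)]_{\theta'}\le C\tau^{-M}$ for some fixed $\theta'>0$ and $M\ge1$. By \eqref{chain} and (B$_p$), it suffices to prove a bound of this form for each $L^\alpha u$ with $\norm\alpha\le2p-1$. For $u$ itself it is \eqref{holder}. Suppose that it holds for $g=L^{\alpha}u$ with exponent $\vartheta$, and that $\norm{(j)*\alpha}\le2p-1$. For $0<\mu\le\tau/2$ we have, at time $t$,
\[
\big|L^jg-\mu^{-1}(g\circ e^{\mu L^j}-g)\big|\le\mu\,\norm{(L^j)^2g}_{[0,t+\tau/2]},
\]
and \eqref{deru} bounds the last norm by a power of $1/\tau$. Comparing two points $x,x'$ with $\mu=\frac\tau2|x-x'|^{\vartheta/2}$ gives the bound for $L^jg$ with exponent $\vartheta/2$. The claim follows by induction.

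Now apply \eqref{lin2} with the exponent $\theta'$ at the time $\sigma'=\min(\sigma,\tau)$:
\[
\sn{P_\sigma V_j^2G}\le\sn{P_{\sigma'}V_j^2G}\le C\rho^{2-2a}/\sigma'+C .
\]
Together with the bound on $H$, this proves the lemma.
\end{proof}

\section{Multistep discretization}

Throughout this section (A), (B$_p$) and (C$_\theta$) hold. Fix real numbers $\kappa$ and $\beta$ with
\begin{equation}\label{param}
\min(p,2)\le\kappa\le p,\qquad \gamma:=1-(\kappa-1)(1-\theta)>0,\qquad \beta>\max\Big(\frac{2\kappa}\theta,\frac\kappa\gamma\Big).
\end{equation}
The condition $\gamma>0$ means $\kappa<(2-\theta)/(1-\theta)$. For $\theta=1$ we may take $\kappa=p$ and any $\beta>2p$. For $n>p$ we use the graded partition of \cite{Ku04,CM},
\[
t_i=1-(1-i/n)^\beta,\qquad \delta_{i+1}=t_{i+1}-t_i .
\]
A subscript $i$ on a process, or on a quantity from \eqref{scales}, refers to the time $t_i$. We write $\E_i$ for the conditional expectation given the past up to $t_i$. Put $\omega_i=R_i^{-2}=\tau_i^{1-\theta}$ and $w_i=\delta_{i+1}/\rho_i^2$. Writing $k=n-i\ge1$, we have
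\begin{equation}\label{grid}
\tau_i=(k/n)^\beta,\qquad\delta_{i+1}\asymp\tau_i/k,\qquad w_i\asymp R_i^2/k,\qquad\rho_i^2w_i^\kappa\asymp\tau_i^\gamma k^{-\kappa},
\end{equation}
where $\asymp$ means that the ratio is bounded above and below. These quantities change by a bounded factor between neighbouring indices less than $n$. We shall often use
\begin{equation}\label{sum}
\sum_{i=h}^{n-1}\tau_i^{a}\,k^{-e-1}\le C\tau_h^{a}(n-h)^{-e}\le Cn^{-e}\qquad\text{if }\beta a>e .
\end{equation}

The scheme comes from the two identities
\[
Y_i=\E_i[Y_{i+1}]+\int_{t_i}^{t_{i+1}}\E_i[\bar f(v,X_v)]\,dv,\qquad Z_i=\frac{d}{dv}\Big|_{v=t_i}\E_i[Y_v(W_v-W_i)] .
\]
In both we replace the function of $v$ by an interpolating polynomial. For $i<n-p$ define the weights $b_{ij}$ and $c_{ij}$, $1\le j\le p$, by requiring that, for polynomials $Q$,
\begin{align*}
\int_{t_i}^{t_{i+1}}Q(v)\,dv&=\sum_jb_{ij}Q(t_{i+j})&&\text{if }\deg Q\le p-1,\\
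Q'(t_i)&=\sum_jc_{ij}Q(t_{i+j})&&\text{if }\deg Q\le p\text{ and }Q(t_i)=0 .
\end{align*}
On the last $p$ steps, $n-p\le i<n$, only $j=1$ is used, with $b_{i1}=0$ and $c_{i1}=1/\delta_{i+1}$. By Lagrange's formula and \eqref{grid}, $|b_{ij}|\le C\delta_{i+1}$ and $|c_{ij}|\le C/\delta_{i+1}$. The local errors are
\begin{equation}\label{local}
\eta_i=Y_i-\E_i\Big[Y_{i+1}+\sum_jb_{ij}\bar f(t_{i+j},X_{i+j})\Big],\qquad
\zeta_i=Z_i-\sum_jc_{ij}\E_i[Y_{i+j}(W_{i+j}-W_i)] .
\end{equation}
They are functions of $X_i$, and our bounds hold for every value of $X_i$ in $\R^q$. By Step 4 above, $\eta_i$, $\E_h\eta_i$ and $\zeta_i$ are pointwise limits of the same functions for the regularized data. We may therefore assume that the data are regular whenever we estimate them.

\begin{lemma}\label{yError}
We have $\displaystyle\max_h\Big\|\sum_{i\ge h}\E_h\eta_i\Big\|_\infty+\sum_i\omega_i\sn{\eta_i}\le Cn^{-\kappa}$.
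\end{lemma}

\begin{proof}
On the last $p$ steps, $|\bar f|\le CR$ gives $|\eta_i|\le C\tau_i^{(1+\theta)/2}\le Cn^{-\kappa}$. Let $h\le i<n-p$. Then $\E_h\eta_i$ is the quadrature error for the function $v\mapsto\E_h\bar f(v,X_v)$. Taylor's formula with integral remainder gives
\begin{equation}\label{peano}
|\E_h\eta_i|\le C\delta_{i+1}^a\int_{t_i}^{t_{i+p}}\sn{P_{v-t_h}[\Lc^a\bar f(v,\cdot)]}\,dv,\qquad a=1,\dots,p .
\end{equation}
With $h=i$ and \eqref{derf} we obtain
\begin{equation}\label{eta}
|\eta_i|\le C\delta_{i+1}\min(w_i,w_i^p)\le C\delta_{i+1}w_i^\kappa .
\end{equation}
Thus $\omega_i|\eta_i|\le C\tau_i^\gamma k^{-\kappa-1}$, and \eqref{sum} bounds the second term of the lemma. If $p=1$, then \eqref{eta} reads $|\eta_i|\le C\tau_i^\theta k^{-2}$, and \eqref{sum} bounds the first term too.

If $p\ge2$, insert Lemma \ref{avg} into \eqref{peano} and choose the better of $a=2$ and $a=p$. By \eqref{grid}, $\rho_i^2w_i^\kappa\asymp n^{-\kappa}\tau_i^\nu$ with $\nu=\gamma-\kappa/\beta\in(0,1)$. With $\tau$ and $\rho$ evaluated at $v$, this gives
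\[
\sum_{h\le i<n-p}|\E_h\eta_i|\le Cn^{-\kappa}\int_{t_h}^1\Big(\tau^{\nu-1}+\frac{\tau^\nu}{v-t_h+\rho^2}\Big)dv .
\]
Since $\rho\ge\tau$, the last fraction is at most $(v-t_h)^{\nu/2-1}$. The integral is therefore bounded.
\end{proof}

\begin{lemma}\label{zError}
We have $\displaystyle\max_i\delta_{i+1}\sn{\zeta_i}^2+\sum_i\omega_i\delta_{i+1}\sn{\zeta_i}^2\le Cn^{-2\kappa}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_{i+1}$. On the last $p$ steps, \eqref{holder} and \eqref{deru} give $\sqrt\delta\,|\zeta_i|\le C\tau_i^{\theta/2}\le Cn^{-\kappa}$.

Let $i<n-p$ and $t=t_{i+p}$, and fix a component $l$. For a smooth $g$ put $\chi(v)=\E_i[g(v,X_v)(W^l_v-W_i^l)]$. By It\^o's formula and induction,
\begin{equation}\label{chi}
\chi^{(a+1)}(v)=\E_i\Big[\Lc^{a+1}g(v,X_v)\,(W_v^l-W_i^l)+\sum_{b=0}^a\Lc^bL^l\Lc^{a-b}g(v,X_v)\Big].
\end{equation}
Let $\zeta(g)=\chi'(t_i)-\sum_jc_{ij}\chi(t_{i+j})$, so that $\zeta_i^l=\zeta(u)$. Taylor's formula gives $|\zeta(g)|\le C\delta^p\sup|\chi^{(p+1)}|$, whence
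\[
\sqrt\delta\,|\zeta(g)|\le C\max_{\norm\alpha=2p+1,\,2p+2}\delta^{\norm\alpha/2}\tn{L^\alpha g}.
\]
Directly from the definition we also have $\sqrt\delta\,|\zeta(g)|\le C\tn g+\sqrt\delta\,\tn{L^lg}$.

Decompose $u$ by Lemma \ref{LP} with $r_0^2=\tau_{i+p}/8$. The first bound and \eqref{low} give
\begin{equation}\label{zlow}
\sqrt\delta\,|\zeta(u_*)|\le C\tau_i^{\theta/2}k^{-p-1/2}.
\end{equation}
For $u_r$ use the first bound if $r\ge\sqrt\delta$, and the second otherwise. With $\xi=r/\rho_i$, estimate \eqref{piece} gives, for every real $e\in[\frac12,p+\frac12]$,
\begin{equation}\label{zhigh}
\sqrt\delta\sum_r|\zeta(u_r)|\le C\sum_r\Big(\frac{\sqrt\delta}r\Big)^{2e}\rho_i^2\min(\xi^4,\xi^{2p+2})=C\rho_i^2w_i^e\sum_r\min(\xi^{4-2e},\xi^{2p+2-2e}).
\end{equation}
Here $\xi$ runs over a dyadic sequence bounded by $R_i$. If $p=1$, take $e=3/2$. Then \eqref{zhigh} is at most $C\rho_i^2w_i^{3/2}R_i\le C\tau_i^\theta k^{-3/2}$, which is dominated by the right side of \eqref{zlow}. If $p\ge2$, take $e=\kappa$ and then $e=\kappa+\frac12$. In both cases the last sum is at most $C(1+\log R_i)$. By \eqref{grid}, for every $p$ and every $\gamma'<\gamma$ we conclude that
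\[
\delta\,|\zeta_i|^2\le C(\tau_i^\theta+\tau_i^{2\gamma'})k^{-2\kappa},\qquad
\omega_i\delta\,|\zeta_i|^2\le C(\tau_i^\theta+\tau_i^{2\gamma'})k^{-2\kappa-1}.
\]
Choose $\gamma'$ with $\beta\gamma'>\kappa$ and apply \eqref{sum}.
\end{proof}

Dropping the local errors from \eqref{local} leaves the following algorithm.

\medskip
$\bullet$ \textbf{Initialization:} $Y_n^\pi=\Phi(X_n)$.

\smallskip
$\bullet$ \textbf{Backward induction:} for $i=n-1,\dots,0$,
\begin{equation}\label{scheme}
\begin{split}
Z_i^\pi&=\E_i\Big[\sum_jc_{ij}\,Y^\pi_{i+j}\,(W_{i+j}-W_i)\Big],\\
Y_i^\pi&=\E_i\Big[Y_{i+1}^\pi+\sum_jb_{ij}\,f(t_{i+j},X_{i+j},Y^\pi_{i+j},Z^\pi_{i+j})\Big].
\end{split}
\end{equation}

The scheme needs no auxiliary starting values, because the last $p$ steps are so short that the driver can be ignored on them. The usual $L^2$ stability estimates, such as those of \cite{CM,Ch}, would lose the cancellation found in Lemma \ref{yError}. The following one retains it.

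\begin{thm}\label{stab}
For $0\le h<n$ let
\[
\Ec_h=\max_{l\ge h}\Big\|\sum_{i\ge l}\E_l\eta_i\Big\|_\infty+\sum_{i\ge h}\omega_i\sn{\eta_i}+\Big(\sum_{i\ge h}\omega_i\delta_{i+1}\sn{\zeta_i}^2\Big)^{1/2}.
\]
Then, almost surely,
\[
|Y_h-Y_h^\pi|\le C\Ec_h,\qquad|Z_h-Z_h^\pi|\le\frac{C\Ec_h}{\sqrt{\delta_{h+1}}}+|\zeta_h|,\qquad
\E_h\sum_{i\ge h}\omega_i\delta_{i+1}|Z_i-Z_i^\pi|^2\le C\Ec_h^2 .
\]
\end{thm}

\begin{proof}
Put $y_i=Y_i-Y_i^\pi$ and $z_i=Z_i-Z_i^\pi$. Then $y_n=0$ and
\begin{equation}\label{err}
y_i=\E_iy_{i+1}+a_i+\eta_i,\qquad z_i=\sum_jc_{ij}\E_i[(y_{i+j}-y_i)(W_{i+j}-W_i)]+\zeta_i .
\end{equation}
Here $a_i=0$ on the last $p$ steps, and otherwise
\begin{equation}\label{a}
|a_i|\le C\sum_{j=1}^p\delta_{i+j+1}\E_i\big[|y_{i+j}|+|z_{i+j}|\big].
\end{equation}
By backward induction all these variables are bounded. For $h\le l\le n$ set
\[
A_l=\Ec_h+\max_{m\ge l}\Big\|\E_m\sum_{i\ge m}|a_i|\Big\|_\infty .
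\]
This sequence is non-increasing, and $A_n=\Ec_h$. Iterating the first equation of \eqref{err} gives $|y_i|\le A_l$ for $i\ge l$.

The same equation shows that $D_i:=\E_i|y_{i+1}-y_i|^2=\E_iy_{i+1}^2-y_i^2+2y_i(a_i+\eta_i)$. The weights $\omega_i$ are non-increasing and at most one. Summation by parts therefore yields
\[
\E_l\sum_{i\ge l}\omega_iD_i\le\E_l\sum_{l<i<n}(\omega_{i-1}-\omega_i)y_i^2+2A_l\,\E_l\sum_{i\ge l}\big(|a_i|+\omega_i|\eta_i|\big)\le3A_l^2 .
\]
By the Cauchy--Schwarz inequality in the second equation of \eqref{err},
\[
\delta_{i+1}|z_i-\zeta_i|^2\le C\sum_{0\le j<\min(p,n-i)}\E_iD_{i+j}.
\]
Since neighbouring weights are comparable, we get
\begin{equation}\label{energy}
\E_l\sum_{i\ge l}\omega_i\delta_{i+1}\big(|y_i|^2+|z_i|^2\big)\le CA_l^2 .
\end{equation}

Let $\lambda_i=\sum_{j=1}^p\delta_{i+j+1}/\omega_{i+j}$ for $i<n-p$, and $\lambda_i=0$ otherwise. Then $\sum_i\lambda_i\le p\int_0^1(1-v)^{\theta-1}dv=p/\theta$. Let $l\le m<l'$. Sum \eqref{a} over $m\le i<l'$, and apply the Cauchy--Schwarz inequality and \eqref{energy} at the index $m+1$. Taking the maximum over $m$ gives
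\[
A_l\le A_{l'}+C_0\Big(\sum_{l\le i<l'}\lambda_i\Big)^{1/2}A_{l+1}.
\]
Thus $A_l\le CA_{l+1}$ always, and $A_l\le2A_{l'}$ if $\sum_{l\le i<l'}\lambda_i\le(2C_0)^{-2}$. The set $\{h,\dots,n-1\}$ can be cut into a bounded number of consecutive blocks, each of which is a single index or satisfies this last inequality. Hence $A_h\le CA_n=C\Ec_h$. The three assertions now follow from $|y_i|\le A_h$, \eqref{err} and \eqref{energy}.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Assume (A), (B$_p$) and (C$_\theta$), and let $\kappa,\beta$ satisfy \eqref{param}. Then for all $n>p$ the scheme \eqref{scheme} satisfies
\[
\max_{0\le i<n}\Big(\sn{Y_i-Y_i^\pi}+\sqrt{\delta_{i+1}}\,\sn{Z_i-Z_i^\pi}\Big)
+\Big(\E\sum_{i=0}^{n-1}(1-t_i)^{1-\theta}\delta_{i+1}|Z_i-Z_i^\pi|^2\Big)^{1/2}\le\frac C{n^\kappa}.
\]
In particular, if $\Phi$ is Lipschitz and $\beta>2p$, the error is at most $Cn^{-p}$.
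\end{thm}

\begin{proof}
Lemmas \ref{yError} and \ref{zError} give $\Ec_h+\sqrt{\delta_{h+1}}\,\sn{\zeta_h}\le Cn^{-\kappa}$ for all $h$. Apply Theorem \ref{stab}.
\end{proof}

In the Lipschitz case the weight $\sqrt{\delta_{i+1}}$ can be dropped at the price of half an order, even on the very short steps near the terminal time. For a smooth driver, $Z$ is therefore approximated uniformly to any prescribed order.

\begin{cor}\label{unweighted}
If $\theta=1$ and $\beta>2p$, then $\max_{0\le i<n}\sn{Z_i-Z_i^\pi}\le Cn^{1/2-p}$.
\end{cor}

\begin{proof}
Let $\nu=p/\beta<1/2$. We first show that, for regular data,
\begin{equation}\label{gain}
\tn{\Lc^aL^lu}\le C\tau^{\nu-a},\qquad1\le a\le p,\quad 1\le l\le d .
\end{equation}
By \eqref{deru} we may suppose that $t\ge1/2$. We have $\Lc^aL^lu=-\Lc^{a-1}L^l\bar f+\Lc^{a-1}[\Lc,L^l]u$, and the first term is $O(\tau^{1/2-a})$ by \eqref{derf}. Moreover
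\[
[\Lc,L^l]=[V_0,V_l]+\sum_{j=1}^d\Big(V_j[V_j,V_l]-\frac12[V_j,[V_j,V_l]]\Big).
\]
So the second term is a combination of terms $L^\alpha Bu$ of total weight $2a+1$, where $B$ is a bracket of weight $b\ge2$. Use Lemma \ref{LP} with $r_0^2=\tau/8$. By \eqref{high}, the $u_r$ contribute $O(\tau^{1/2-a})$. The function $Bu_*$ is bounded, since $u_*$ is Lipschitz in $x$. By \eqref{low}, Lemma \ref{interp} applies to it with $D=Cr_0^{1-b}$, $r=\mu=r_0$ and exponent $2\nu$. This gives $|L^\alpha Bu_*|\le Cr_0^{2\nu-2a}$, and \eqref{gain} follows.

Take $g=u$ and $a=p$ in \eqref{chi}. The term $b=p$ is bounded by \eqref{gain}, and the others by \eqref{derf}. This gives $|\zeta_i|\le C\tau_i^\nu k^{-p}$ for $i<n-p$. The same bound holds on the last $p$ steps. There $\zeta_i^l$ is an average of $\chi'(t_i)-\chi'(v)$, and
\[
|\chi'(v)-\chi'(t_i)|\le C\sqrt{\tau_i}+\int_{t_i}^1\norm{\Lc L^lu}_{[0,s]}\,ds\le C\tau_i^\nu .
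\]
The proof of Lemma \ref{yError} gives $|\eta_i|\le C\tau_ik^{-p-1}$ for all $i$. By \eqref{sum}, $\Ec_i\le C\tau_i^{1/2+\nu}k^{-p}$. Theorem \ref{stab} now yields $|Z_i-Z_i^\pi|\le C\tau_i^\nu k^{1/2-p}=Cn^{-p}\sqrt k$.
\end{proof}

To make the scheme fully discrete, take a cubature formula on Wiener space of degree $2p+1$. This is a probability measure carried by finitely many continuous paths of bounded variation on $[0,1]$, under which all iterated Stratonovich integrals of weight at most $2p+1$ have their Brownian expectations. Such formulas exist for every degree \cite{LV}. Let $\hat W$ be the concatenation of independent samples, rescaled to the intervals $[t_i,t_{i+1}]$. Let $\hat X$ solve the forward equation driven by $\hat W$, which is an ODE. Define $(\hat Y_i,\hat Z_i)$ by \eqref{scheme} with $(\hat X,\hat W)$ in place of $(X,W)$. All expectations are then finite sums.

\begin{cor}\label{cub}
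Assume (A), (B$_{p+1}$) and (C$_1$), and let $\beta>2p$. Then
\[
\max_{0\le i<n}\Big(\sn{u(t_i,\hat X_i)-\hat Y_i}+\sqrt{\delta_{i+1}}\,\sn{Lu(t_i,\hat X_i)-\hat Z_i}\Big)\le Cn^{-p}.
\]
In particular, $|\E\Phi(X_n)-\E\Phi(\hat X_n)|\le Cn^{-p}$ for Lipschitz $\Phi$, without the UFG condition.
\end{cor}

\begin{proof}
The proof of Theorem \ref{stab} uses only that the increments of $W$ are conditionally centred, with the Brownian variance. It therefore applies to the local errors $\hat\eta_i,\hat\zeta_i$ defined by \eqref{local} with $\hat X$, $\hat W$, $u(t_i,\hat X_i)$ and $Lu(t_i,\hat X_i)$. We claim that, as functions of the state at time $t_i$,
\begin{equation}\label{cubloc}
|\hat\eta_i-\eta_i|\le C\sqrt{\tau_i}\,k^{-p-1},\qquad|\hat\zeta_i-\zeta_i|\le Ck^{-p}.
\end{equation}
On the last $p$ steps this holds because, by \eqref{holder}, $u$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$.

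For $i<n-p$ we expand in time and space together, so that $V_0$ enters only through $L^0$; compare \cite{Ku04,CL}. Under either measure, the Stratonovich--Taylor expansion of $g(t_{i+j},X_{i+j})$ about $(t_i,X_i)$ up to weight $m$ has a remainder whose $L^2$ norm is at most
\[
C\max_{m<\norm\alpha\le m+2}\delta_{i+1}^{\norm\alpha/2}\norm{L^\alpha g}_{[0,t_{i+p}]};
\]
see \cite[Chapter 5]{KP} and \cite{LV}. By Chen's identity, the iterated integrals over $[t_i,t_{i+j}]$ of weight at most $2p+1$ have the same expectation under both measures. The same is true of the product of a component of $W_{i+j}-W_i$ with an integral of weight at most $2p$, since this product is a sum of such integrals.

For $\eta_i$, take $g=u^\eps$ with $m=2p+1$, and $g=\bar f^\eps$ with $m=2p-1$. For $\zeta_i$, take $g=u^\eps$ with $m=2p$. Bound the remainders by Theorem \ref{der}, with $p+1$ in place of $p$, and let $\eps\to0$. This gives \eqref{cubloc}. The result follows from \eqref{sum}, Lemmas \ref{yError} and \ref{zError}, and Theorem \ref{stab}. The last assertion is the case $f=0$.
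\end{proof}

\section{Lower bounds}\label{lower}

The restriction $\kappa\le p$ is the classical one for quadrature \cite{No}. Consider a deterministic method that evaluates the driver at $n$ times, and run it with $\Phi=0$ and $f=0$. At least $n$ of the intervals $(\frac{l}{2n},\frac{l+1}{2n})$ contain none of these times. Put a smooth bump of height $cn^{-p}$ in each of them. The resulting driver $f(t)$ satisfies (B$_p$) and has $Y_0\ge c'n^{-p}$, yet the method cannot distinguish it from zero.

The other restriction is specific to backward equations. Let $q=d=1$ and $X=W$, and consider any sequence of partitions with $n$ steps and mesh tending to zero. We allow every approximation of the form $Z_i^\pi=z_i^\pi(X_i)$ such that, for some fixed $A\ge0$ and all $l\ge1$,
\begin{equation}\label{class}
\sn{\partial_x^lz_i^\pi}\le C_l\,\delta_{i+1}^{-A-l/2}.
\end{equation}
This holds whenever $Z_i^\pi$ is a sum of a bounded number of terms
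\[
\E_i\Big[G(X_{i+1},\dots,X_n)\int_{t_i}^1\psi(s)\,dW_s\Big],\qquad\sn G\norm\psi_{L^2}\le C\delta_{i+1}^{-A}.
\]
Indeed, a shift of $X_i$ can be undone by a Cameron--Martin shift on $[t_i,t_{i+1}]$, so each derivative costs a factor $\delta_{i+1}^{-1/2}$. For bounded $f$ and $\Phi$, both \eqref{scheme} and the scheme of \cite{CM} have this form.

\begin{thm}\label{barrier}
Let $0<\theta<1$, $X=W$, $f=\sin z$ and $\Phi(x)=\min(|x|^\theta,1)$. If \eqref{class} holds and $\kappa>(2-\theta)/(1-\theta)$, then
\[
n^\kappa\max_i\sqrt{\delta_{i+1}}\,\sn{Z_i-Z_i^\pi}\longrightarrow\infty .
\]
\end{thm}

\begin{proof}
We show that $Z$ oscillates with amplitude and wavelength of order $\rho$, and that some step is too long to resolve this.

Fix $\nu\in(0,1-\theta)$ and put $\tau_*=n^{-1/(1-\theta-\nu)}$. For large $n$, some step $[t_i,t_{i+1}]$ meets $[1-2\tau_*,1-\tau_*]$ in a set of length at least $\tau_*/n$. Write $t,\tau,\rho,R,\delta$ for $t_i,\tau_i,\rho_i,R_i,\delta_{i+1}$. Then $\tau_*\le\tau\le2\tau_*+\delta$, so $\tau\to0$ as $n\to\infty$. If $\tau\le4\tau_*$ we use $\delta\ge\tau_*^{2-\theta-\nu}$, and otherwise we use $\delta\ge\tau/2$. In both cases
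\begin{equation}\label{long}
\delta\ge c\,\tau^{2-\theta-\nu}=c\,\rho^2\tau^{-\nu}.
\end{equation}
Let $g_v$ be the centred Gaussian density of variance $v$, let $l$ be a large multiple of four, and define
\[
I(z)=\rho^{-1}\int z(\rho y)\,g_1^{(l)}(y)\,dy .
\]
Then $|I(z)|\le C\rho^{-1}\sn z$ and $|I(z)|\le\rho^{l-1}\sn{z^{(l)}}$. By \eqref{class} and \eqref{long}, $|I(z_i^\pi)|\le C\rho^{-1-2A}\tau^{\nu l/2}$. Also $|I(\partial_xP_\tau\Phi)|\le C\rho^{l-1}\tau^{-(l+1)/2}=CR^{1-l}/\tau$. Both tend to zero if $l$ is large.

Duhamel's formula reads $u(t,\cdot)=P_\tau\Phi+\int_0^\tau P_\sigma[\sin u_x(t+\sigma,\cdot)]\,d\sigma$. Integrating by parts and substituting $\sigma=\rho^2v$, we find
\[
I(u_x(t,\cdot))=o(1)-\int_0^{R^2}\!\!\int\sin\big(u_x(t+\rho^2v,\rho y)\big)\,g_{1+v}^{(l+1)}(y)\,dy\,dv .
\]
Duhamel's formula also gives $|u_x(s,\cdot)-\partial_xP_{1-s}\Phi|\le C\sqrt{1-s}$. Let $H(x)=\E|x+N|^\theta$, where $N$ is standard normal. The truncation in $\Phi$ is negligible near zero, so as $s\to1$,
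\[
u_x(s,x)=(1-s)^{(\theta-1)/2}H'\big(x/\sqrt{1-s}\,\big)+o(1)\qquad\text{uniformly for }|x|\le\tfrac12 .
\]
We have $H'(0)=0$ and $a:=H''(0)=\theta\,\E|N|^\theta>0$. Hence $u_x(t+\rho^2v,\rho y)\to ay$ for fixed $v$ and $y$. Since $\norm{g_{1+v}^{(l+1)}}_{L^1}=C(1+v)^{-(l+1)/2}$, dominated convergence yields
\[
I(u_x(t,\cdot))\longrightarrow a^{l+1}\int_0^\infty e^{-a^2(1+v)/2}\,dv>0 .
\]
Therefore $\sn{u_x(t,\cdot)-z_i^\pi}\ge c\rho$ for large $n$. As $X_i$ has a positive density, \eqref{long} gives
\[
\sqrt\delta\,\sn{Z_i-Z_i^\pi}\ge c\rho^2\ge c\,n^{-(2-\theta)/(1-\theta-\nu)} .
\]
It remains to take $\nu$ small.
\end{proof}

Finally we show that, in the absence of non-degeneracy, H\"older continuity cannot be weakened. Let $q=d=2$ and $f=\sqrt{1+z_1^2}-1$. Given $\sigma\in C_c^\infty(0,1)$ and $x\in\R$, consider the two problems
\[
X^{(j)}_t=\Big(t,\;x+\int_0^t\sigma(s)\,dW^j_s\Big),\qquad j=1,2,
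\]
with $\Phi$ applied to the second coordinate. Denote their backward components by $Y^{(j)}$.

\begin{thm}\label{norate}
Let $\Phi:\R\to\R$ be a bounded Borel function that is not almost everywhere equal to a H\"older continuous function. Fix $J\ge1$, and for each $n$ let $\Xi_n$ be a vector of $Jn$ Wiener integrals $\int_0^1\psi\cdot dW$ with deterministic integrands. Then there are $n_k\to\infty$, points $x_k$, and functions $\sigma_k$ tending to zero uniformly with all their derivatives, for which $(X^{(1)},\Xi_{n_k})$ and $(X^{(2)},\Xi_{n_k})$ have the same law, while
\[
Y_0^{(1)}-Y_0^{(2)}\ge c\,n_k^{-2/k}.
\]
\end{thm}

A scheme built from conditional expectations of functions of $X$ and of $O(n)$ prescribed Wiener integrals returns the same value for both problems. Hence it satisfies no bound $Cn^{-\kappa}$ with $\kappa>0$ and with $C$ depending on the vector fields only through bounds for their derivatives.

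\begin{proof}
Let $F_\eps(x)=\E\Phi(x+\eps N)$. Suppose that $\sn{F_\eps'}\le\eps^{\vartheta-1}$ for some $\vartheta\in(0,1]$ and all small $\eps$. Then $\sn{F_\eps''}\le C\eps^{\vartheta-2}$ by the semigroup property. Since $\partial_\eps F_\eps=\eps F_\eps''$, we get $|F_\eps-\Phi|\le C\eps^\vartheta$ almost everywhere. Together with the bound on $F_\eps'$, this gives $\Phi$ a $\vartheta$-H\"older version, contrary to the hypothesis. So for each $k$ there are $\eps=\eps_k\le k^{-k}$ and $x=x_k$ with $\eps|F_\eps'(x)|\ge\eps^{1/k^2}$. Put $n=n_k=\lfloor\eps^{-1/k}\rfloor\ge k$.

Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. Let $M=4Jn$ and $\tilde\sigma(t)=\sum_{l=0}^{M-1}a_l\chi(Mt-l)$. Orthogonality of $\tilde\sigma$ to both components of all the integrands in $\Xi_n$ amounts to $2Jn$ linear conditions on $a$. Choose an extreme point of the set of $a\in[-1,1]^M$ that satisfy them. At least half of its coordinates equal $\pm1$, so $c\le\norm{\tilde\sigma}_{L^1}\le\norm{\tilde\sigma}_{L^2}\le1$. Let $\sigma=\eps\tilde\sigma/\norm{\tilde\sigma}_{L^2}$. Then $c\eps\le\norm\sigma_{L^1}\le\eps$, and $\sn{\sigma^{(l)}}\le C_l\eps n^l\le C_ln^{l-k}\to0$. The two Gaussian processes $X^{(j)}$ have the same law, and each is independent of $\Xi_n$.

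For $j=2$ the first component of $Z$ vanishes, so $Y_0^{(2)}=F_\eps(x)$. For $j=1$ we use the inequality $f\ge\mu z_1-\mu^2$, valid for $|\mu|\le1$, with $\mu=\lambda\operatorname{sgn}\sigma(t)$. The comparison theorem, Girsanov's theorem and the bound $\sn{F_\eps''}\le C\eps^{-2}$ give
\[
Y_0^{(1)}\ge F_\eps\big(x+\lambda\norm\sigma_{L^1}\big)-\lambda^2\ge F_\eps(x)+\lambda\norm\sigma_{L^1}F_\eps'(x)-C\lambda^2,\qquad|\lambda|\le1 .
\]
Take for $\lambda$ a small fixed multiple of $\eps F_\eps'(x)$. Then $Y_0^{(1)}-Y_0^{(2)}\ge c\,\eps^{2/k^2}\ge c\,(2n)^{-2/k}$.
\end{proof}

\end{document}
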